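\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\extd}{{\rm d}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tens}{\otimes}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Nonassociative differentials from two root vectors]
{Nonassociative differentials on enveloping algebras from two root vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beggs and Majid that a covariant
differential calculus with classical dimensions on the enveloping algebra of a
simple Lie algebra $\cg$ is never associative, including their classification of
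the invariant preconnections on $\cg^*$. Such a preconnection is a product
$\circ$ on $\cg$, and everything follows from the single element $e\circ f$, where
$e,f$ are highest and lowest root vectors. This element determines the product,
and if the curvature vanished it would give a nonzero projection of trace zero.
Only elementary properties of roots are used.
\end{abstract}

\maketitle

\section{Introduction}

The enveloping algebra $U_\hbar(\cg)$ is an associative quantisation of $\cg^*$,
but Beggs and Majid \cite[Theorem~5.1.2]{BM} found that for simple $\cg$ its
differential forms cannot be associative if they are to keep their classical
dimensions and be covariant under translations and $\cg$. The lowest order data
of such a calculus is an invariant preconnection. They showed that this is unique
except for $sl_n$, $n>2$, where there is a one-parameter family, and that it
always has curvature. Their proof takes the classification from Kostant's
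invariant theory, by way of \cite{BMsem}, and treats the family by a computation
with the cubic invariant of $sl_3$. We reprove the whole statement
(Theorem~\ref{main}).

Each half can also be reached from other literature. The classification is that
of flexible Lie-admissible products, due to Okubo and Myung \cite{OM} and Benkart
and Osborn \cite{BO}, or of bi-invariant connections, due to Laquer \cite{Laq}.
It follows quickly from the formula for the multiplicity of $\cg$ in
$\cg\tens\cg$, a case of the theorem of Parthasarathy, Ranga Rao and Varadarajan
\cite{PRV}; see \cite{KW,LS}, and \cite{Mat} for a recent appearance of the same
count. As for the curvature, Majid and Tao \cite{MT} identified flat
translation-invariant preconnections with pre-Lie structures on $\cg$. A
semisimple $\cg$ has none \cite{Hel,Med}, which is usually proved by Whitehead's
lemma. Their result is stronger in that it does not assume $\cg$-invariance. The
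shortest route that we can assemble from these sources thus rests on a tensor
product multiplicity formula and a cohomology vanishing theorem.

The proof below needs neither, and it makes no use of complete reducibility,
characters, invariant polynomials or the list of simple Lie algebras. Two of its
ideas are borrowed. One is to evaluate an invariant map on a highest and a lowest
weight vector, as in \cite{PRV}; we need only the easy inequality that results,
and we prove it. The other is that the curvature of an invariant product is its
associator, see for example \cite[Section~3]{BB}. What we add is that the same
two vectors then rule out zero curvature. In an associative algebra, $e^2=0$ and
$[[e,f],e]=2e$ give the familiar relation $efe=e$, so $ef$ is a nonzero
idempotent, whereas invariance makes every multiplication operator traceless.
This treats all $\cg$ and all values of the parameter at once.

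The paper is arranged as follows. Section~2 turns preconnections into products on
$\cg$ and fixes notation for roots. Section~3 contains the argument proper.
Section~4 passes from differential calculi to preconnections and deduces the
theorem. Throughout, $\cg$ is a finite-dimensional simple Lie algebra over $\C$
and $\hbar$ is a formal parameter.

\section{Preliminaries: preconnections and roots}

The definitions here are those of \cite{BMsem,BM}. We verify what we need from
them directly.

\subsection{Invariant preconnections as products}

Let $A=S(\cg)=\C[\cg^*]$, with the Poisson bracket given by $\{v,w\}=[v,w]$ for
$v,w\in\cg$, and let $\Omega^1=A\tens\extd\cg$ be the polynomial 1-forms. A
\emph{preconnection}, always understood to be Poisson-compatible, is a linear map
$\nabla:A\tens\Omega^1\to\Omega^1$ such that
\begin{gather}
\nabla_{ab}\xi=a\nabla_b\xi+b\nabla_a\xi,\qquad
\nabla_a(b\xi)=\{a,b\}\xi+b\nabla_a\xi,\label{leib}\\
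\nabla_a\extd b-\nabla_b\extd a=\extd\{a,b\}.\label{compat}
\end{gather}
Its curvature is $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{\{a,b\}}$. We call $\nabla$
\emph{invariant} if it is both translation-invariant, meaning that
$\nabla_v\extd w$ has constant coefficients for all $v,w\in\cg$, and
$\cg$-invariant, meaning that it intertwines the natural actions of $\cg$.

\begin{lemma}\label{dict}
The formula $\nabla_v\extd w=\extd(v\circ w)$ is a bijection between invariant
preconnections and bilinear products $\circ$ on $\cg$ with
\begin{equation}\label{prod}
v\circ w-w\circ v=[v,w],\qquad [u,v\circ w]=[u,v]\circ w+v\circ[u,w].
\end{equation}
\end{lemma}

\begin{proof}
Write $\extd a=\sum_i(\partial^ia)\,\extd x_i$ for a basis $\{x_i\}$ of $\cg$. For
any bilinear $\circ$, the stated formula has exactly one extension obeying
\eqref{leib}, namely
\[
\nabla_a(b\,\extd w)=\{a,b\}\,\extd w+b\sum_i(\partial^ia)\,\extd(x_i\circ w).
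\]
By \eqref{leib}, the difference of the two sides of \eqref{compat} is a
derivation in each of $a,b$. It therefore vanishes if and only if it vanishes on
$\cg$, which is the first condition in \eqref{prod}. Apart from $\circ$, the
displayed formula involves only $\cg$-equivariant operations. Hence $\nabla$ is
$\cg$-invariant if and only if $\circ$ is, which is the second condition.
\end{proof}

\subsection{The highest root}

Fix a Cartan subalgebra $\ch$ and simple roots, let $\cn_+$ be the span of the
positive root vectors, and write
$\<\beta,\alpha^\vee\>=2(\beta,\alpha)/(\alpha,\alpha)$. We use the following
textbook facts \cite{Hum}. The Dynkin diagram is a tree, and its Cartan matrix
determines $\cg$. If $\alpha\neq-\beta$ are roots with $(\alpha,\beta)<0$ then
$\alpha+\beta$ is a root. The highest root $\theta$ is dominant, and for every
root $\beta$ the difference $\theta-\beta$ is a nonnegative combination of simple
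roots; in particular every simple root occurs in $\theta$. Finally, we can choose
$e\in\cg_\theta$ and $f\in\cg_{-\theta}$ with
\[
[[e,f],e]=2e\neq0,
\]
and then $[\cn_+,e]=0$, while $f$ generates $\cg$ as an $\cn_+$-module.

\section{The product of the highest and lowest root vectors}

\subsection{The curvature}

We settle this first, since it does not depend on knowing what the invariant
preconnections are.

\begin{propos}\label{curv}
Every invariant preconnection has nonzero curvature.
\end{propos}

\begin{proof}
Put $L_vw=v\circ w$. The conditions \eqref{prod} read
\[
(L_v-\ad_v)z=z\circ v,\qquad L_{[v,w]}=[\ad_v,L_w].
\]
Since $\cg=[\cg,\cg]$, the second shows that $\Tr L_v=0$ for all $v$. Together
they give
\[
R(v,w)\extd z=\extd\big([L_v-\ad_v,L_w]z\big)
=\extd\big((w\circ z)\circ v-w\circ(z\circ v)\big).
\]
Suppose that $R=0$, so that $\circ$ is associative. We have $e\circ e=0$, because
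it has weight $2\theta$. Expanding the brackets as commutators,
\[
2e=[[e,f],e]=2\,e\circ f\circ e.
\]
Thus $p=e\circ f$ obeys $p\circ e=e$, and hence $p\circ p=p$. By associativity
$L_p$ is a projection, and it fixes $e$. Its trace is therefore a positive
integer, a contradiction.
\end{proof}

\subsection{The moduli space}

Let $J$ be the set of simple roots that are not orthogonal to $\theta$.

\begin{lemma}\label{count}
The space of $\cg$-invariant bilinear maps $\mu:\cg\times\cg\to\cg$ has dimension
at most $|J|$.
\end{lemma}

\begin{proof}
The element $t=\mu(e,f)$ has weight zero, so it lies in $\ch$. Let
$\alpha\notin J$ be a simple root, with root vector $e_\alpha$. As $\theta+\alpha$
is not a root, neither is its reflection $s_\alpha(\theta+\alpha)=\theta-\alpha$.
So $e_\alpha$ commutes with both $e$ and $f$, hence with $t$, and $\alpha(t)=0$.
This confines $t$ to a subspace of $\ch$ of dimension $|J|$.

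It remains to see that $t=0$ implies $\mu=0$. Since $[\cn_+,e]=0$, the map
$\mu(e,\cdot)$ commutes with the action of $\cn_+$. If it kills the generator $f$
then it is zero. In that case $\{v:\mu(v,\cg)=0\}$, which is an ideal by
invariance, contains $e$ and so equals $\cg$.
\end{proof}

The next fact is well known from the extended Dynkin diagrams, but no inspection
of cases is needed.

\begin{lemma}\label{typeA}
If $|J|\geq2$ then $|J|=2$ and $\cg\cong sl_n$ with $n>2$.
\end{lemma}

\begin{proof}
Join two elements of $J$ by a path $\alpha_1,\dots,\alpha_r$ in the Dynkin
diagram, $r\geq2$. Then $\beta=\alpha_1+\cdots+\alpha_r$ is a root, since each
partial sum has negative inner product with the next term. Dominance of $\theta$
gives $k=\<\beta,\theta^\vee\>\geq2$. The root
\[
-s_\theta\beta=\theta+(k-2)\theta+(\theta-\beta)
\]
cannot exceed $\theta$, so $k=2$ and $\beta=\theta$. Hence the path is the whole
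diagram and $J=\{\alpha_1,\alpha_r\}$. Now
$\<\theta,\alpha_i^\vee\>=2+\sum_{j=i\pm1}\<\alpha_j,\alpha_i^\vee\>$ is positive
at the two ends and zero in between. This forces each of the negative integers
$\<\alpha_{i\pm1},\alpha_i^\vee\>$ to be $-1$, so the Cartan matrix is that of
$sl_{r+1}$.
\end{proof}

\section{Nonassociativity of the differential calculus}

\subsection{The semiclassical limit}

That curvature obstructs associativity is the general principle of
\cite{BMsem,Haw}. We include the short derivation in our case.

The algebra $U_\hbar(\cg)$ is generated over $\C[[\hbar]]$ by $\cg$, with
relations $v\bullet w-w\bullet v=\hbar[v,w]$ and coproduct
$\Delta v=v\tens1+1\tens v$. After $\hbar$-adic completion it is $A[[\hbar]]$ with
a product $\bullet$ whose commutator is $[a,b]_\bullet=\hbar\{a,b\}+O(\hbar^2)$. A
\emph{calculus with classical dimensions} is $\Omega^1[[\hbar]]$ with unital left
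and right products $\bullet$ by $U_\hbar(\cg)$ and a map
$\extd:U_\hbar(\cg)\to\Omega^1[[\hbar]]$ obeying the Leibniz rule. It is
\emph{covariant} if it also carries an action of $\cg$ and a translation coaction
$\Delta_L$ of $U_\hbar(\cg)$ that respect the products and $\extd$. All these maps
are $\C[[\hbar]]$-linear and reduce to the classical ones at $\hbar=0$. The
calculus is \emph{associative} if the products make $\Omega^1[[\hbar]]$ a
bimodule.

\begin{lemma}\label{limit}
If a covariant calculus with classical dimensions is associative modulo $\hbar^3$,
then $[a,\xi]_\bullet=\hbar\nabla_a\xi+O(\hbar^2)$ defines an invariant
preconnection with zero curvature.
\end{lemma}

\begin{proof}
Associativity and the Leibniz rule give, modulo $\hbar^3$,
\begin{align*}
[a\bullet b,\xi]_\bullet&=a\bullet[b,\xi]_\bullet+[a,\xi]_\bullet\bullet b,\\
[a,b\bullet\xi]_\bullet&=[a,b]_\bullet\bullet\xi+b\bullet[a,\xi]_\bullet,\\
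\extd[a,b]_\bullet&=[a,\extd b]_\bullet-[b,\extd a]_\bullet,\\
[[a,b]_\bullet,\xi]_\bullet&=[a,[b,\xi]_\bullet]_\bullet-[b,[a,\xi]_\bullet]_\bullet.
\end{align*}
At order $\hbar$ the first three are \eqref{leib} and \eqref{compat}, and at order
$\hbar^2$ the last is $R=0$. The commutator is $\cg$-equivariant, hence so is its
leading term $\nabla$. Finally, for $v,w\in\cg$ we have
$\Delta_L\extd w=(\id\tens\extd)\Delta w=1\tens\extd w$, so that
\[
\Delta_L[v,\extd w]_\bullet=[v\tens1+1\tens v,\,1\tens\extd w]_\bullet
=1\tens[v,\extd w]_\bullet .
\]
At order $\hbar$ this says that $\nabla_v\extd w$ is fixed by translations, that
is, has constant coefficients.
\end{proof}

\subsection{The theorem of Beggs and Majid}

\begin{theorem}\label{main}
Let $\cg$ be a finite-dimensional complex simple Lie algebra.
\begin{enumerate}
\item Unless $\cg\cong sl_n$ with $n>2$, the only translation- and
$\cg$-invariant preconnection on $S(\cg)$ is given by
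$\nabla_v\extd w=\frac12\extd[v,w]$.
\item For $\cg=sl_n$, $n>2$, these preconnections form the one-parameter family
\[
\nabla_v\extd w=\tfrac12\extd[v,w]
+\lambda\,\extd\big(vw+wv-\tfrac2n\Tr(vw)1\big),\qquad\lambda\in\C,
\]
where $vw$ is the matrix product.
\item In every case the curvature is nonzero. Every covariant calculus with
classical dimensions on $U_\hbar(\cg)$ is nonassociative, already modulo
$\hbar^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{dict} the invariant preconnections correspond to the products
$v\circ w=\frac12[v,w]+\Xi(v,w)$ with $\Xi$ symmetric and $\cg$-invariant. The Lie
bracket is a nonzero antisymmetric invariant map, so by Lemma~\ref{count} the
space of such $\Xi$ has dimension at most $|J|-1$. By Lemma~\ref{typeA} it is zero
unless $\cg\cong sl_n$ with $n>2$, and then it has dimension at most one. In that
case $vw+wv-\frac2n\Tr(vw)1$ is symmetric and invariant, and on the matrix units
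$E_{1n},E_{n1}$ it takes the nonzero value $E_{11}+E_{nn}-\frac2n1$. This proves
(1) and (2). Part (3) is Proposition~\ref{curv} together with Lemma~\ref{limit}.
\end{proof}

Note that Proposition~\ref{curv} used simplicity only through $\cg=[\cg,\cg]$ and
the existence of $e,f$. Taking these in any simple ideal, the same proof gives
part (3) for every nonzero semisimple $\cg$.

\end{document}
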